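# Ample degeneracy loci and the standard conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Grothendieck's standard conjectures pass from a smooth complex projective variety to the Kempf models of the transversal degeneracy loci of its ample vector bundles, for any connected reductive structure group.

## 0. Introduction and notation

In [G] Grothendieck conjectured that, on a smooth projective variety $X$, the inverse of the hard Lefschetz isomorphism is induced by an algebraic cycle. Call this statement $B(X)$. Over $\mathbb C$ it implies the other standard conjectures for $X$. It passes from a variety $S$ to a smooth ample divisor and, by Sommese's theorem [S], to a transversal zero locus of an ample vector bundle. This paper treats degeneracy loci.

Let $G$ be a connected reductive group, $Q$ a parabolic subgroup, $V$ a $G$-module and $W\subset V$ a $Q$-submodule. A principal $G$-bundle over $S$ gives a vector bundle $E$ with fiber $V$ and a flag bundle $Y$ with fiber $G/Q$. A section $\sigma$ of $E$ cuts out the scheme $X\subset Y$ of the flags for which $\sigma$ lies in the corresponding translate of $W$. The image of $X$ in $S$ is an orbital degeneracy locus in the sense of [BFMT]. Assume that $E$ is ample and that $X$ is smooth of the expected dimension. We prove that $B(S)$ implies $B(X)$, see Theorem 3.2. This covers the usual resolutions of symmetric and skew-symmetric degeneracy loci, quiver flag loci and relative Fano schemes. A variant covers Brill–Noether varieties with ramification at a point. The hypothesis $B(S)$ holds, for instance, for products of curves, surfaces, abelian varieties and flag varieties. We do not prove it for any new base.

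The argument used for divisors does not apply, because $H^k(Y)\to H^k(X)$ need not be onto for $k<\dim X$. We put a bigrading on $H^*(X)$ instead. Its symmetry in the first index is realized by cycles coming from a Steinberg variety. Its symmetry in the second index is reduced to $B(S)$ by a Lefschetz theorem for monodromic perverse sheaves on $E$, which is Theorem 2.2.

Let us comment on earlier work. For ordinary determinantal loci, resolved by the smaller of the two Grassmannians, the restriction is bijective below the middle degree by Fulton–Lazarsfeld [FL], see also Debarre [D]. Jiang's formula [Ji] reduces the other resolution to this one. So that case is essentially known. The affine variety in the proof of Theorem 2.2 is the one used in [FL]. The lines on a cubic are treated in [La]. The description of Ext-algebras by the homology of a fiber square is due to Ginzburg [CG, sec. 8.6]. Its equivariant form for quivers, with the stratification used in 1.4(a), is in [VV]. Lifts of the decomposition theorem to cycles are studied in [CH], and for Springer type maps in [ES]. The use of the fiber square of a family to produce cycles on its members is due to Voisin [Vo].

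All varieties are complex and quasi-projective. Sheaves, cohomology and Chow groups have coefficients in $\mathbb Q$, and Tate twists are omitted. Functors on sheaves are derived. For a linear algebraic group $G$ and a $G$-variety $T$, we write $D_G(T)$ for the equivariant derived category [BL], $H_*^G(T)$ for the equivariant Borel–Moore homology and $CH_*^G(T)$ for the equivariant Chow group [EG]. If $X$, $X'$ are smooth and projective, a linear map $H^*(X)\to H^*(X')$ is called *algebraic* if it is induced by a cycle on $X\times X'$.

## 1. Reminder on standard conjectures and collapsings

We first state the facts on $B(X)$ that we need. Then we introduce the linear models of our degeneracy loci and twist them by a principal bundle.

### 1.1. The standard conjectures

Let $X$ be smooth and projective of pure dimension $d$.

(a) $B(X)$ holds if and only if, for each $k\geqslant 0$, some algebraic map of degree $-2k$ induces a bijection $H^{d+k}(X)\to H^{d-k}(X)$. See [K, thm. 2.9].

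(b) If $B(X)$ holds, the Künneth projectors are algebraic, and homological and numerical equivalence agree on all powers of $X$. See [K, sec. 2–3].

(c) If $B(X)$ holds and $\theta$ is a homogeneous algebraic endomorphism of $H^*(X)$, there is an algebraic endomorphism $\psi$ of the opposite degree with $\theta\psi\theta=\theta$. Indeed, the category of numerical motives is abelian and semisimple [J]. So $\psi$ exists modulo numerical equivalence, and (b) applies to $X\times X$.

### 1.2. Collapsings

Let $G$ be a connected linear algebraic group, not necessarily reductive. Let $V$ be a $G$-module of dimension $n$, and let $F$ be a connected smooth projective $G$-variety of dimension $t$. Fix a $G$-stable subbundle $\widetilde V\subset F\times V$ of corank $r$. The projection
$$\pi:\widetilde V\to V$$
is projective. Following Kempf [Ke] we call it a *collapsing*. Let $Z=\widetilde V\times_V\widetilde V$, with the reduced structure.

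We say that a $G$-variety $T$ *has algebraic homology* if the cycle map $CH^G_*(T)\to H_*^G(T)$ is onto. The collapsing is *admissible* if $Z$ has algebraic homology.

**1.3. Lemma.** *(a) A homogeneous space $G/H$ has algebraic homology.*

*(b) If $T$ has algebraic homology, so do any equivariant vector bundle over $T$ and its projectivization.*

*(c) If a closed $G$-stable subset $T'\subset T$ and its complement have algebraic homology, so does $T$.*

*Proof :* The rational Chow ring and the rational cohomology ring of $BH$ coincide [To, chap. 2]. This gives (a). Part (b) holds because both theories satisfy homotopy invariance and the projective bundle formula. For (c), restrict a class to $T\setminus T'$, represent the restriction by a cycle, and subtract the closure of this cycle. The difference comes from $T'$. ∎

### 1.4. Examples

(a) Let $G$ be reductive, $F=G/Q$ and $\widetilde V=G\times_QW$, as in the introduction. The group $G$ has finitely many orbits in $F\times F$. Over each of them $Z$ is an equivariant vector bundle. So $\pi$ is admissible by Lemma 1.3.

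(b) Fix vector spaces $A_1\subset\dots\subset A_h\subset A$ and $A'$, with $\dim A_l\geqslant l$. Let $G$ be the product of $\mathrm{GL}(A')$ and of the stabilizer of $A_\bullet$ in $\mathrm{GL}(A)$. Set $V=\mathrm{Hom}(A,A')$ and
$$F=\{U_1\subset\dots\subset U_h\,;\ \dim U_l=l,\ U_l\subset A_l\},\qquad \widetilde V=\{(U_\bullet,v)\,;\ v(U_h)=0\}.$$
The orbit of $v\in V$ is determined by the dimensions of $\ker v$ and of the spaces $A_l\cap\ker v$. So there are finitely many orbits, and over each of them these spaces form equivariant bundles. Choose $U_1$, $U_2/U_1,\dots$ successively, and then a second flag in the same way. This shows that the part of $Z$ over an orbit is empty or is a tower of projectivized equivariant bundles. So $\pi$ is admissible.

### 1.5. The semisimple complex

Set $L=\pi_*\mathbb Q[t+n-r]$. By the decomposition theorem and the relative hard Lefschetz theorem [BBD, 6.2.5, 6.2.10], [BL, sec. 5], there are equivariant perverse sheaves $L_j$ on $V$ and isomorphisms in $D_G(V)$
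$$L\simeq\bigoplus_jL_j[-j],\qquad L_j\simeq L_{-j}.\tag{1.1}$$
We fix them. They give two morphisms
$$e_j:L\to L,\qquad u_j:L\to L[-2j].\tag{1.2}$$
The first is the projector onto $L_j[-j]$. The second maps this summand isomorphically onto the summand $L_{-j}[-j]$ of $L[-2j]$, and kills the others.

A constructible complex on a vector bundle is *monodromic* if its cohomology sheaves are locally constant along the orbits of the dilation action of $\mathbb C^\times$. Since $\pi$ commutes with dilations, each $L_j$ is monodromic.

### 1.6. Twisting by a principal bundle

Let $S$ be a connected smooth projective variety of dimension $s$, and let $\mathcal P\to S$ be a principal $G$-bundle. Set
$$E=\mathcal P\times_GV,\qquad \widetilde E=\mathcal P\times_G\widetilde V,\qquad Y=\mathcal P\times_GF.$$
Let $\pi_S:\widetilde E\to E$ and $q:Y\to S$ be the projections. The variety $Y$ is smooth. It is projective because $F$ has a $G$-linearized ample line bundle. Further, $\widetilde E$ is a subbundle of $q^*E$ of corank $r$.

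The inverse image $D_G(V)\to D_G(\mathcal P\times V)=D(E)$ is denoted by $K\mapsto K_S$. If $K$ is perverse then $K_S[s]$ is perverse, as one checks after trivializing $\mathcal P$.

**1.7. Lemma.** *If $\pi$ is admissible then $B(S)$ implies $B(Y)$.*

*Proof :* A projection $Z\to\widetilde V$ is proper and has a section. So $\widetilde V$ has algebraic homology, and therefore so does $F$. The map $H_G^*(F)\to H^*(F)$ is onto, because $G$ is connected and $F$ is smooth and projective. Hence there are algebraic classes $\xi_a\in H^{2m_a}(Y)$ which restrict to a basis of the cohomology of each fiber of $q$.

By the Leray–Hirsch theorem the map
$$\bigoplus_aH^{s+t-k-2m_a}(S)\to H^{s+t-k}(Y),\qquad (x_a)\mapsto\sum_aq^*(x_a)\,\xi_a$$
is bijective. So is its transpose
$$H^{s+t+k}(Y)\to\bigoplus_aH^{s-t+k+2m_a}(S),\qquad y\mapsto\big(q_*(y\,\xi_a)\big).$$
For each $a$ the two degrees on $S$ add up to $2s$. By $B(S)$, or by the hard Lefschetz theorem, there is an algebraic bijection from the second group to the first. Composing, we get an algebraic bijection $H^{s+t+k}(Y)\to H^{s+t-k}(Y)$. Now apply 1.1(a). ∎

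## 2. A Lefschetz theorem for ample vector bundles

In this section only, $S$ is any projective variety, $\tau:E\to S$ is any vector bundle of rank $n$, and $\sigma:S\to E$ is any section. Let $\tau':E^*\to S$ be the dual bundle. Recall that $E$ is ample if $\mathcal O(1)$ is ample on the variety $\mathbb P(E^*)$ of lines in $E^*$.

### 2.1. The Fourier transform

Let $p'$, $p$ be the projections of $E^*\times_SE$ to $E^*$, $E$. Let $N$ be the closed subset of the pairs $(\xi,v)$ with $\mathrm{Re}\langle\xi,v\rangle\leqslant0$. The Fourier–Sato transform of a monodromic complex $\Phi$ on $E^*$ is
$$\Phi^\wedge=p_!\big((p'^*\Phi)_N\big).$$
The functor $\Phi\mapsto\Phi^\wedge[n]$ is an equivalence between the categories of monodromic perverse sheaves on $E^*$ and on $E$, see [KS, thm. 3.7.9, prop. 10.3.18]. Perversity is local on $S$, so the case of a singular base follows by embedding it locally in a manifold.

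**2.2. Theorem.** *Assume that $E$ is ample. Let $K$ be a monodromic perverse sheaf on $E$.*

*(a) The restriction $H^{w-n}(E,K)\to H^{w-n}(S,\sigma^*K)$ is bijective for $w<0$ and injective for $w=0$.*

*(b) The map $H^{w+n}(S,\sigma^!K)\to H_c^{w+n}(E,K)$ is bijective for $w>0$.*

*Proof :* Part (b) is dual to (a), applied to the Verdier dual of $K$. To prove (a) write $K=\Phi^\wedge[n]$ with $\Phi$ perverse and monodromic. Set
$$\Omega=\{\xi\in E^*;\ \mathrm{Re}\langle\xi,\sigma\rangle>0\},\qquad \Sigma=\{\xi\in E^*;\ \langle\xi,\sigma\rangle=1\}.$$

*Step 1 :* We identify the restriction map. Restricting to $N$ gives a morphism
$$\kappa:\tau^*\tau'_!\Phi=p_!p'^*\Phi\to\Phi^\wedge.$$
Over the zero section of $E$ the condition defining $N$ is vacuous, so $\kappa$ is invertible there. The cohomology of a monodromic complex is that of its restriction to the zero section [KS, prop. 3.7.5]. Hence $H^*(E,\kappa)$ is bijective. For the source of $\kappa$, which is pulled back from $S$, the restriction along $\sigma$ is bijective as well.

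So the map in (a) is identified with $H^w(S,\sigma^*\kappa)$. By base change, and because $S$ is compact, this is the restriction
$$H_c^w(E^*,\Phi)\to H_c^w(E^*\setminus\Omega,\Phi).$$
By the long exact sequence it suffices to prove that
$$H_c^w(\Omega,\Phi)=0,\qquad\forall w\leqslant0.\tag{2.1}$$

*Step 2 :* The variety $\Sigma$ is isomorphic to the open subset of $\mathbb P(E^*)$ where the section of $\mathcal O(1)$ defined by $\sigma$ does not vanish. It is affine, because $E$ is ample.

Let $\mathbb H$ be the half-plane $\mathrm{Re}\,z>0$. The map $(\xi,z)\mapsto z\xi$ is a biholomorphism $\Sigma\times\mathbb H\to\Omega$. Since $\Phi$ is monodromic and $\mathbb H$ is contractible, $\Phi|_\Omega$ is the inverse image of $\Phi|_\Sigma$, see [KS, prop. 2.7.8]. Therefore $\Phi|_\Sigma[-1]$ is perverse, and
$$H_c^w(\Omega,\Phi)=H_c^{w-2}(\Sigma,\Phi|_\Sigma)=H_c^{w-1}(\Sigma,\Phi|_\Sigma[-1]).$$
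A perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees [KS, thm. 10.3.8]. This gives (2.1). ∎

We record the meaning of the theorem in the lowest degree. It is not used later.

**2.3. Corollary.** *Assume that $E$ is ample. Let $C\subset E$ be an irreducible closed subvariety which is stable under dilations. Then $\sigma^{-1}(C)$ is nonempty if $\dim C\geqslant n$, and connected if $\dim C>n$.*

*Proof :* Set $c=\dim C$ and $D=\sigma^{-1}(C)$. Let $K$ be the intersection complex of $C$. Its lowest cohomology sheaf $\mathcal H$ is in degree $-c$ and contains $\mathbb Q_C$. We have
$$H^{-c}(E,K)=\mathbb Q,\qquad H^{-c}(S,\sigma^*K)=H^0(D,\sigma^*\mathcal H)\supset H^0(D,\mathbb Q).$$
Apply Theorem 2.2(a) with $w=n-c$. ∎

### 2.4. Remark

Take $S$ irreducible and $E=\mathrm{Sym}^2\mathcal A^*\otimes\mathcal L$ ample, with $\mathcal A$ of rank $a$ and $\mathcal L$ a line bundle. By Corollary 2.3 the locus where $\sigma$ has rank $\leqslant k$ is connected as soon as $\dim S>\binom{a-k+1}{2}$. For even $k$ this is due to Tu [Tu]. For odd $k$, Harris and Tu [HT] proved it under a stronger hypothesis on $\dim S$.

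## 3. The standard conjectures for degeneracy loci

We go back to the notation of Sections 1.2, 1.5 and 1.6, and we prove the main result.

### 3.1. The variety $X$

Fix a section $\sigma$ of $E$. Consider the scheme
$$X=\widetilde E\times_ES,$$
where the product is taken with respect to $\pi_S$ and $\sigma$. It is the zero scheme in $Y$ of the section of $q^*E/\widetilde E$ induced by $\sigma$. Let $i:X\to Y$ be the inclusion and set $f=q\,i$.

We say that $\sigma$ is *transversal* if $X$ is smooth of pure dimension
$$d=s+t-r.$$
This means that $\pi_S$ is transversal to the submanifold $\sigma(S)$ of $E$. If $E$ is globally generated then a general section is transversal, by Bertini's theorem. We do not assume global generation.

**3.2. Theorem.** *Assume that $\pi$ is admissible, that $E$ is ample and that $\sigma$ is transversal. If $B(S)$ holds then $B(X)$ holds. In particular the Künneth projectors of $X$ are algebraic, and homological and numerical equivalence agree on all powers of $X$.*

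### 3.3. The bigrading

We keep the hypotheses of the theorem. Set
$$K_j=(L_j)_S[s],\qquad P_j=\sigma^*K_j[-n],\qquad M^{j,w}=H^w(S,P_j).$$
Each $K_j$ is a monodromic perverse sheaf on $E$. Proper base change and (1.1) give
$$f_*\mathbb Q[d]=\bigoplus_jP_j[-j],\qquad H^{d+k}(X)=\bigoplus_{j+w=k}M^{j,w}.\tag{3.1}$$

A morphism $\phi:L\to L[2a]$ in $D_G(V)$ induces a morphism $\sigma^*\phi_S$, hence an endomorphism of $H^*(X)$ of degree $2a$. We denote this endomorphism by $\phi$ again. Thus $e_j$ is the projector onto $\bigoplus_wM^{j,w}$, and $u_j$ maps $M^{j,w}$ bijectively onto $M^{-j,w}$. Let $\eta$ denote the cup product with a fixed ample class on $S$.

**3.4. Lemma.** *For each $j$ and each $w>0$ the following hold.*

*(a) The map $e_j\,i^*:H^{d+j-w}(Y)\to M^{j,-w}$ is surjective.*

*(b) The map $i_*:M^{j,w}\to H^{d+j+w+2r}(Y)$ is injective.*

*(c) The map $\eta^w:M^{j,-w}\to M^{j,w}$ is bijective.*

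*Proof :* We have $H^*(E,\pi_{S*}\mathbb Q)=H^*(\widetilde E)=H^*(Y)$. Under this identification the restriction along $\sigma$ is $i^*$. Up to shifts, it is the direct sum of the restriction maps of the sheaves $K_j$. So (a) follows from Theorem 2.2(a).

The Thom class of $\sigma(S)$ in $E$ gives a natural transformation
$$\sigma^*K[-n]\to\sigma^!K[n].\tag{3.2}$$
For $K=\pi_{S*}\mathbb Q$ it is, by base change, the direct image under $f$ of the morphism defined by the pull-back of this class to $\widetilde E$. By transversality that pull-back is the Thom class of $X$ in $\widetilde E$. So (3.2) is invertible for $\pi_{S*}\mathbb Q$, and hence for its summands. We obtain
$$P_j=\sigma^*K_j[-n]\simeq\sigma^!K_j[n].\tag{3.3}$$

Under (3.3), the direct sum of the maps $H^*(S,\sigma^!K_j)\to H_c^*(E,K_j)$ is the Gysin map $H^*(X)\to H_c^{*+2n}(\widetilde E)$. Integration along the fibers of the vector bundle $\widetilde E\to Y$ is bijective, and it turns this Gysin map into $i_*$. So (b) follows from Theorem 2.2(b).

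Finally, $\sigma(S)$ is locally defined by $n$ equations. Hence $\sigma^*[-n]$ is left exact and $\sigma^![n]$ is right exact for the perverse $t$-structure [BBD, 4.1.10]. By (3.3) the complex $P_j$ is perverse. By (3.1) it is then the $j$-th perverse cohomology sheaf of $f_*\mathbb Q[d]$. Since $X$ is smooth and projective, $P_j$ is semisimple of geometric origin. Part (c) is the hard Lefschetz theorem for $P_j$ [BBD, 6.2.10]. ∎

### 3.5. Proof of Theorem 3.2

We use the following lemma, which is proved in Section 3.8.

**3.6. Lemma.** *For each morphism $\phi:L\to L[2a]$ in $D_G(V)$, the endomorphism $\phi$ of $H^*(X)$ is algebraic.*

In particular the maps $e_j$ and $u_j$ of (1.2) are algebraic.

*Step 1 :* We construct, for all $j$ and $w$, an algebraic map $\lambda_{j,w}$ of degree $-2w$ which takes $M^{j,w}$ bijectively onto $M^{j,-w}$.

If $w\leqslant0$ we take $\lambda_{j,w}=\eta^{-w}$, using Lemma 3.4(c). Assume that $w>0$. Consider the homogeneous algebraic endomorphism
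$$\theta=i_*\,\eta^w\,e_j\,i^*$$
of $H^*(Y)$. By Lemma 1.7 and 1.1(c) there is an algebraic map $\psi$ of the opposite degree with $\theta\psi\theta=\theta$. On $H^{d+j-w}(Y)$ we have $\theta=\alpha\beta$, where
$$\beta=e_j\,i^*:H^{d+j-w}(Y)\to M^{j,-w},\qquad \alpha=i_*\,\eta^w:M^{j,-w}\to H^{d+j+w+2r}(Y).$$
By Lemma 3.4 the map $\beta$ is surjective and $\alpha$ is injective. So the relation $\alpha\beta\psi\alpha\beta=\alpha\beta$ implies that $\beta\psi\alpha$ is the identity of $M^{j,-w}$. Therefore the algebraic map
$$\lambda_{j,w}=e_j\,i^*\,\psi\,i_*$$
restricts on $M^{j,w}$ to the inverse of $\eta^w$.

*Step 2 :* Fix $k\geqslant0$ and set
$$\Theta_k=\sum_ju_j\,\lambda_{j,k-j}\,e_j.$$
This map is algebraic of degree $-2k$. If $j+w=k$, it takes $M^{j,w}$ bijectively onto $M^{-j,-w}$. By (3.1) it induces a bijection $H^{d+k}(X)\to H^{d-k}(X)$. The theorem follows from 1.1(a) and 1.1(b). ∎

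### 3.7. Remarks

(a) By Step 1, for $w\neq0$ the identity of $M^{j,w}$ factors through $H^*(Y)$ by algebraic maps. So the Hodge conjecture for $S$ implies that the Hodge classes in these summands are algebraic. We prove nothing about the Hodge classes in the summands $M^{j,0}$.

(b) Ampleness enters only through Theorem 2.2. Admissibility enters only through Lemmas 1.7 and 3.6.

### 3.8. Proof of Lemma 3.6

Let $p_1,p_2:Z\to\widetilde V$ be the projections. We view $Z$ as the closed subset of the smooth variety $F\times\widetilde V$ formed by the points $(y,(y',v))$ with $(y,v)\in\widetilde V$. Then $p_2$ is the restriction of the projection $\mathrm{pr}:F\times\widetilde V\to\widetilde V$, which is smooth and proper of relative dimension $t$. Adjunction and proper base change give
$$\mathrm{Hom}_{D_G(V)}(L,L[2a])=\mathrm{Hom}_{D_G(\widetilde V)}(p_{2*}\mathbb Q,\mathbb Q[2a])=H^{2a+2t}_{G,Z}(F\times\widetilde V).\tag{3.4}$$
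The last group is the equivariant cohomology with supports in $Z$. Let $c$ be the class which corresponds to $\phi$.

Explicitly, $c$ is a morphism $\mathbb Q_Z\to\mathbb Q_{F\times\widetilde V}[2a+2t]$. Apply $\mathrm{pr}_*$ and compose with the trace $\mathrm{pr}_*\mathbb Q[2t]\to\mathbb Q$. The result is the morphism $\pi^*\pi_*\mathbb Q=p_{2*}\mathbb Q\to\mathbb Q[2a]$ adjoint to $\phi$. In other words, $\phi$ is the pull-back by $p_1$, followed by the product with $c$ and by integration along $F$. Each of these operations commutes with any base change over $V$.

The section $\sigma$ is the same as a $G$-equivariant map $\mathcal P\to V$. The inverse image by this map, from $D_G(V)$ to $D_G(\mathcal P)=D(S)$, is the functor $K\mapsto\sigma^*K_S$. The base change of $\widetilde V$ is $\widehat X=\mathcal P\times_SX$. So we have an equivariant morphism of smooth varieties
$$g:F\times\widehat X\to F\times\widetilde V.$$
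The group $G$ acts freely on the source, with quotient $Y\times_SX$. The quotient of $g^{-1}(Z)$ is $X\times_SX$. By the previous paragraph, the endomorphism $\phi$ of $H^*(X)$ is given by the same three operations, with $c$ replaced by
$$g^*c\in H^{2a+2t}_{X\times_SX}(Y\times_SX).$$

By Poincaré duality, the last group in (3.4) is a graded piece of $H_*^G(Z)$. Since $\pi$ is admissible, $c$ is the class of an element $z\in CH^G_*(Z)$. Its refined pull-back
$$g^!z\in CH_*^G(g^{-1}Z)=CH_*(X\times_SX)$$
has class $g^*c$. This is the compatibility of refined pull-backs with cycle classes [F, sec. 8.1, 19.2], applied to the finite dimensional approximations of [EG].

Let $\bar p_1,\bar p_2:X\times_SX\to X$ be the projections. We conclude that
$$\phi(x)\cap[X]=\bar p_{2*}\big(\bar p_1^*(x)\cap[g^!z]\big),\qquad\forall x\in H^*(X).$$
By the projection formula, this is the action of the image of $g^!z$ in $CH_*(X\times X)$. ∎

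## 4. Applications

We now specialize Theorem 3.2 to the two families of admissible collapsings in Section 1.4.

### 4.1. Reductive structure groups

Example 1.4(a) puts no condition on $G$, $Q$, $V$ or $W$. So Theorem 3.2 contains the statement of the introduction. Here are three cases. In each of them $G$ is a product of general linear groups and $\mathcal P$ is the frame bundle of the given bundles.

**4.2. Corollary.** *Assume $B(S)$. Let $\mathcal A$, $\mathcal A_x$ be vector bundles on $S$ and let $\mathcal L$, $\mathcal L_b$ be line bundles. In each case below, let $\sigma$ be a section of $E$. If $E$ is ample and $X$ is smooth of the expected dimension, then $B(X)$ holds.*

*(a) $E=\mathrm{Sym}^2\mathcal A^*\otimes\mathcal L$ or $\bigwedge^2\mathcal A^*\otimes\mathcal L$, and $X$ is the scheme of $k$-dimensional subspaces of the fibers of $\mathcal A$ which lie in the kernel of $\sigma$.*

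*(b) $E=\bigoplus_b\mathrm{Sym}^{d_b}\mathcal A^*\otimes\mathcal L_b$, and $X$ is the scheme of $k$-dimensional subspaces of the fibers of $\mathcal A$ on which $\sigma$ vanishes.*

*(c) $E=\bigoplus_{b:x\to y}\mathrm{Hom}(\mathcal A_x,\mathcal A_y)\otimes\mathcal L_b$, where $b$ runs over the arrows of a finite quiver, and $X$ is the scheme of $\sigma$-stable flags of a given type.*

If $S$ is a point then $E$ is always ample. In that case (b) concerns the Fano schemes of linear spaces on complete intersections. The surface of lines on a cubic threefold has $b_1=10$, which shows that $i^*$ may fail to be onto below the middle degree.

### 4.3. Brill–Noether varieties

Let $\Gamma$ be a smooth connected projective curve of genus $g$ and let $o\in\Gamma$. Fix integers $\nu$ and $a_1\geqslant\dots\geqslant a_h\geqslant0$. Let $X$ parametrize the line bundles $\ell$ of degree $\nu$ on $\Gamma$ together with a flag
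$$U_1\subset\dots\subset U_h,\qquad \dim U_l=l,\qquad U_l\subset H^0(\Gamma,\ell(-a_l\,o)).$$
It has the scheme structure given in the proof below. Its expected dimension is
$$g+\sum_{l=1}^h(\nu-a_l-g+1-l).$$

**4.4. Corollary.** *If $X$ is smooth of the expected dimension, then it satisfies the standard conjectures.*

*Proof :* Set $S=\mathrm{Pic}^\nu(\Gamma)$. Then $B(S)$ holds by Lieberman's theorem [K, app. to sec. 2]. Let $\mathcal L$ be the Poincaré bundle on $\Gamma\times S$ which is trivial on $\{o\}\times S$. Let $\Delta$ be a reduced divisor on $\Gamma\setminus\{o\}$ of large degree. Let $\mathcal A$, $\mathcal A_l$, $\mathcal A'$ be the direct images on $S$ of
$$\mathcal L(\Delta),\qquad \mathcal L(\Delta-a_l\,o),\qquad \mathcal L(\Delta)|_{\Delta\times S}.$$

The $\mathcal A_l$ form a flag of subbundles of $\mathcal A$. So these data define a principal bundle for the group of Example 1.4(b). Evaluation along $\Delta$ is a section $\sigma$ of $E=\mathcal A^*\otimes\mathcal A'$, whose kernel at $\ell$ is $H^0(\Gamma,\ell)$. The scheme attached to $\sigma$ in Section 3.1 is $X$.

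The bundle $\mathcal A^*$ is ample [FL, sec. 2], and $\mathcal A'$ is a direct sum of algebraically trivial line bundles. Hence $E$ is ample, and Theorem 3.2 applies. ∎

## References

[BBD] Beilinson, A., Bernstein, J., Deligne, P., *Faisceaux pervers*, Astérisque 100 (1982).

[BFMT] Benedetti, V., Filippini, S. A., Manivel, L., Tanturri, F., *Orbital degeneracy loci and applications*, Ann. Sc. Norm. Super. Pisa 21 (2020), 169–206.

[BL] Bernstein, J., Lunts, V., *Equivariant sheaves and functors*, LNM 1578, Springer, 1994.

[CG] Chriss, N., Ginzburg, V., *Representation theory and complex geometry*, Birkhäuser, 1997.

[CH] Corti, A., Hanamura, M., *Motivic decomposition and intersection Chow groups, I*, Duke Math. J. 103 (2000), 459–522.

[D] Debarre, O., *Théorèmes de Lefschetz pour les lieux de dégénérescence*, Bull. Soc. Math. France 128 (2000), 283–308.

[EG] Edidin, D., Graham, W., *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

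[ES] Eberhardt, J. N., Stroppel, C., *Motivic Springer theory*, Indag. Math. 33 (2022), 190–217.

[F] Fulton, W., *Intersection theory*, second edition, Springer, 1998.

[FL] Fulton, W., Lazarsfeld, R., *On the connectedness of degeneracy loci and special divisors*, Acta Math. 146 (1981), 271–283.

[G] Grothendieck, A., *Standard conjectures on algebraic cycles*, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 193–199.

[HT] Harris, J., Tu, L., *The connectedness of symmetric degeneracy loci: odd ranks*, Banach Center Publ. 26 (1990), 249–256.

[J] Jannsen, U., *Motives, numerical equivalence, and semi-simplicity*, Invent. Math. 107 (1992), 447–452.

[Ji] Jiang, Q., *On the Chow theory of Quot schemes of locally free quotients*, arXiv:2010.10734.

[K] Kleiman, S., *Algebraic cycles and the Weil conjectures*, in Dix exposés sur la cohomologie des schémas, North-Holland, 1968, 359–386.

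[Ke] Kempf, G., *On the collapsing of homogeneous bundles*, Invent. Math. 37 (1976), 229–239.

[KS] Kashiwara, M., Schapira, P., *Sheaves on manifolds*, Springer, 1990.

[La] Laterveer, R., *A remark on the motive of the Fano variety of lines of a cubic*, Ann. Math. Québec 41 (2017), 141–154.

[S] Sommese, A., *Submanifolds of abelian varieties*, Math. Ann. 233 (1978), 229–256.

[To] Totaro, B., *Group cohomology and algebraic cycles*, Cambridge Univ. Press, 2014.

[Tu] Tu, L., *The connectedness of symmetric and skew-symmetric degeneracy loci: even ranks*, Trans. Amer. Math. Soc. 313 (1989), 381–392.

[Vo] Voisin, C., *The generalized Hodge and Bloch conjectures are equivalent for general complete intersections*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 449–475.

[VV] Varagnolo, M., Vasserot, E., *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011), 67–100.
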